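\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\At}{\widetilde A}
\newcommand{\ob}{\bar\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ground States for an Infrared Renormalized Particle\\ in a Self-Interacting Massless Field}
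\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a translation-invariant model of a quantum particle on $\Z^3$ coupled to a massless
scalar field. The field interacts with itself in all of space through a uniformly convex
function of its gradient, so its vacuum is not Gaussian. Neither the self-interaction nor the
charge is assumed to be small. We renormalize the Hamiltonian at fixed total momentum by passing
to a coherent state over the interacting vacuum, and we prove that the renormalized operator has
a ground state for almost every momentum in an explicit subsonic range. The infrared cloud has
the Bloch--Nordsieck form. It is determined by the charge, by the velocity of the dressed
particle, and by the renormalized speed of the field.
\end{abstract}

\section{Introduction}

A charged particle coupled to a massless field carries a cloud of finite energy which contains
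infinitely many quanta. Bloch and Nordsieck \cite{BN} computed this cloud for a prescribed
current, and their computation suggests a general picture. A dressed particle of sharp momentum
does not exist in the vacuum representation of the field. It exists in a coherent
representation, which is fixed by the charge, the velocity and the speed of light. A survey of
this infrared problem is given in \cite{DD}.

The picture has been confirmed in the Nelson and Pauli--Fierz models. For the former, dressed
one-particle states were obtained by Fr\"ohlich \cite{Fr} and, constructively, by Pizzo
\cite{Pi}. For the latter, Chen, Fr\"ohlich and Pizzo \cite{CF,CFP} constructed them at small
coupling, and Hasler and Herbst \cite{HH} showed that they leave Fock space at nonzero velocity.
Hasler and Siebert \cite{HS} removed the restriction on the coupling (assuming an energy
inequality if the particle has spin). They proved that the infrared renormalized fiber
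Hamiltonian has a ground state for almost every momentum in the unit ball. The non-perturbative
result for the Nelson model is \cite{HHS}, and a related renormalization by a change of scalar
product is studied in \cite{FHV}.

In all these works the field is free when the particle is absent. The proofs depend on this
throughout, since they are built on Fock space and the pull-through formula. In quantum
electrodynamics, however, photons interact with each other through vacuum polarization, and the
Bloch--Nordsieck picture is expected to be insensitive to this. The expectation is not a matter
of neglecting small terms. Every part of the cloud is scattered by vacuum fluctuations, and this
changes the cloud at leading order. If the change is computed with any error, one arrives at a
disjoint representation. Ground states are known for a polynomial field interaction which is
localized at the particle \cite{Hi}, and charged sectors have been constructed in Euclidean
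lattice gauge theory \cite{FM}. We know of no construction in the literature of a dressed ground
state at nonzero momentum in a massless field which interacts with itself everywhere.

This paper gives such a construction, without a small parameter. The field is the quantum
anharmonic crystal with a uniformly convex gradient potential $V$, and the particle is coupled
to it as in the Nelson model. We show that the conclusion of \cite{HS} holds for every such $V$
and every charge. The self-interaction enters the formula for the cloud through a single number,
the speed of sound of the interacting vacuum.

We keep two ideas from \cite{HS}. One is the compactness strategy, which goes back to \cite{GLL}.
The other is the use of concavity in the momentum to control second order perturbation theory
almost everywhere. Fock space has to be replaced. Our annihilation operator is the gradient in
the ground state representation. In its pull-through formula the dispersion relation becomes a
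random matrix $A$, minus the Hessian of the logarithm of the vacuum wave function. This matrix
was studied by Brascamp and Lieb \cite{BL} and by Sj\"ostrand \cite{Sj}, and the commutation
relation we use underlies the Helffer--Sj\"ostrand representation \cite{HeSj}. The link between
that representation and homogenization is due to Naddaf and Spencer \cite{NS}; see also
\cite{GOS,AW}. These results concern positive measures. At nonzero momentum the particle makes the
Euclidean weight oscillate, so they do not apply to the coupled system. The main new step is to
prove homogenization of $A$ as an operator inequality, valid in every state of bounded energy,
and to feed it into a regularity argument for the pull-through equation.

The model is defined in Section~\ref{sec:model}, the results are stated in
Section~\ref{sec:main}, and Section~\ref{sec:outline} explains the proof.
Section~\ref{sec:vac} is devoted to the vacuum and Section~\ref{sec:trafo} to the renormalized
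Hamiltonian. Resolvent estimates and infrared bounds follow in Sections~\ref{sec:pert} and
\ref{sec:ir}. The proofs are completed in Section~\ref{sec:comp}.

\section{Model}\label{sec:model}

Let $L\ge5$ be odd and let $\Lambda=\{x\in\Z^3:|x_j|<L/2\}$, with periodic boundary conditions.
We write $|x-y|$ for the periodic distance, $\inn x=1+|x|$, and $D_jg(x)=g(x+e_j)-g(x)$. The
Fourier transform is $\hat g(k)=\sum_xe^{-ik\cdot x}g(x)$, with
$k\in\Lambda^*=\frac{2\pi}L\Lambda$. Functions of $k$ are identified with Fourier multipliers.
We give the field the mass $m=1/L$ and set
\[
\omega_0(k)=\Big(\sum_{j=1}^3 4\sin^2(k_j/2)\Big)^{1/2},\qquad \omega=(m^2+\omega_0^2)^{1/2}.
\]
Thus the limit $L\to\infty$ removes the volume cutoff and the mass together.

The self-interaction is a smooth even function $V\colon\R\to\R$ such that, for some $b<\infty$,
\begin{equation}\label{eq:V}
1\le V''\le b^2,\qquad \sup|V'''|<\infty .
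\end{equation}
The lower bound $1$ is a choice of units. An example is $V(s)=s^2/2+g\sqrt{1+s^2}$ with
arbitrary $g\ge0$. For $\phi\in\R^\Lambda$ let $\phi(g)=\sum_xg(x)\phi_x$, where $g$ may be
complex, and let $\partial_x=\partial/\partial\phi_x$ and $\pi_x=-i\partial_x$. The field
Hamiltonian on $L^2(\R^\Lambda)$ is
\[
\Hf=\frac12\sum_x\pi_x^2+W(\phi)-E_{\rm vac},\qquad
W(\phi)=\sum_x\Big(\frac{m^2}2\phi_x^2+\sum_jV(D_j\phi_x)\Big),
\]
where $E_{\rm vac}$ makes its lowest eigenvalue zero. The Hessian of $W$ satisfies
$\omega^2\le W''\le b^2\omega^2$. Let $\Omega=e^{-U}$ be the normalized positive ground state and
$d\mu_L=\Omega^2d\phi$. With $\partial=(\partial_x)_{x\in\Lambda}$, the operator $\Hf$ is
unitarily equivalent to
\[
\LL=-\tfrac12\partial\cdot\partial+\partial U\cdot\partial\quad\text{on }L^2(\mu_L),\qquad
\inn{f,\LL f}=\tfrac12\|\partial f\|^2 .
\]

The particle has a hopping amplitude $J>0$ and a charge $\lambda\in\R$. On
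$\ell^2(\Lambda;L^2(\R^\Lambda))$ the full Hamiltonian is
\[
(H\Psi)(x)=-J\sum_{|e|=1}\Psi(x+e)+(\Hf+\lambda\phi_x)\Psi(x).
\]
Let $(\tau_xf)(\phi)=f(\phi_{x+\,\cdot})$. On the states $\Psi(x)=e^{iP\cdot x}\,\Omega\,\tau_xf$
of total momentum $P$, it acts on $f\in L^2(\mu_L)$ as the fiber Hamiltonian
\begin{equation}\label{eq:fiber}
H_L(P)=\LL+\lambda\phi_0-J\sum_{|e|=1}e^{iP\cdot e}\tau_e .
\end{equation}
We consider \eqref{eq:fiber} for all $P\in\R^3$, which amounts to twisting the boundary
condition of the particle. It has compact resolvent, and we denote its lowest eigenvalue by
$E_L(P)$. The subsonic momenta are
\[
\mathcal S=\{P\in[-\pi,\pi]^3:\vartheta(P)<1\},\qquad
\vartheta(P)=J\min\{\pi|P|,\,2\sqrt3\}.
\]
This set contains a neighborhood of zero for every $J$. It is the whole Brillouin zone if
$2\sqrt3J<1$.

Constants $C$ may depend on $V,J,\lambda$ and on exponents which have been fixed. They never
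depend on $L$ or $\phi$. We write $\|\cdot\|_p$ for the norm of $\ell^p$, and $\|\cdot\|$ for
Hilbert space and operator norms.

\begin{lemma}\label{lem:E}
\begin{itemize}
\item[(i)] $|E_L|\le C$ and $1+\LL\le C(H_L(P)-E_L(P)+1)$.
\item[(ii)] $E_L$ is even and periodic, $E_L\ge E_L(0)$, and $E_L(P)-J|P|^2$ is concave.
\item[(iii)] $\|H_L(P-k)-H_L(P)\|\le2\sqrt3J\omega_0(k)$ and
$E_L(P-k)-E_L(P)\ge-\vartheta(P)\,\omega_0(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) follows from the bound $\|\phi_0(1+\LL)^{-1/2}\|\le C$ in Lemma~\ref{lem:conc} below.
(ii) Use complex conjugation, the inequality $\inn{|f|,H_L(0)|f|}\le\inn{f,H_L(P)f}$, and the
concavity of $\inn{f,H_L(P)f}-J|P|^2$ for normalized $f$.
(iii) The first bound is immediate. An even function $F\ge F(0)$ for which $x^2/2-F$ is convex
satisfies $F(x-k)-F(x)\ge-|k||x|$; see \cite[Appendix A]{LMS} or \cite[Proposition C.1]{HS}.
Apply this to $E_L/2J$ and use $|k|\le\frac\pi2\omega_0(k)$ on $[-\pi,\pi]^3$.
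\end{proof}

The role of the dispersion relation is played by the vacuum two-point function
\[
\ob(k)=2\sum_xe^{-ik\cdot x}\inn{\Omega,\pi_x\pi_0\Omega},
\]
which equals $\omega(k)$ when $V(s)=s^2/2$. With $k_0=(2\pi/L,0,0)$ we define $c_L\ge0$ by
$\ob(k_0)^2=m^2+c_L^2\omega_0(k_0)^2$. The following quantum counterpart of the homogenization
results cited above is proved in Appendix~\ref{app:sound}.

\begin{prop}\label{prop:sound}
We have $1\le c_L\le C$, and there is a $\gamma>0$ such that for all $k\in\Lambda^*$
\[
\big|\ob(k)-\sqrt{m^2+c_L^2\omega_0(k)^2}\big|\le C\omega(k)^{1+\gamma}.
\]
\end{prop}

The measures $\mu_L$ are tight by \eqref{eq:var} below, and the $E_L$ are uniformly bounded and
Lipschitz. We fix a thermodynamic limit, that is, any sequence of values of $L$ along which
\[
\mu_L\to\mu\ \text{weakly on }\R^{\Z^3},\qquad E_L\to E\ \text{uniformly},\qquad c_L\to c .
\]
All limits $L\to\infty$ are taken along this sequence or a subsequence. We call $\mu$ the vacuum
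and $c\ge1$ the speed of sound.

For a velocity $v\in\R^3$ with $|v|<1$ we define the clouds $\sigma_{L,v}$ on $\Lambda$ and
$\sigma_v$ on $\Z^3$ by
\begin{equation}\label{eq:cloud}
\hat\sigma_{L,v}(k)=\frac{-\lambda}{\sqrt{m^2+c_L^2\omega_0(k)^2}-v\cdot\sin k},\qquad
\hat\sigma_v(k)=\frac{-\lambda}{c\,\omega_0(k)-v\cdot\sin k},
\end{equation}
where $\sin k=(\sin k_j)_j$. Then $\sigma_v\in\ell^2$, while $\omega_0^{-1/2}\sigma_v\notin\ell^2$
for $\lambda\ne0$. For a free field these two facts say that the cloud has finite energy and
infinitely many quanta.

For real $\rho$ let $\mu_L^\rho$ be the probability measure proportional to
$e^{2\phi(\rho)}\mu_L$. Put $\nu_{L,v}=\mu_L^{\Re\sigma_{L,v}}$. The dressing transformation is
the unitary operator
\[
\mathcal U_{L,v}\colon L^2(\mu_L)\to L^2(\nu_{L,v}),\qquad
\mathcal U_{L,v}\psi=\|e^{\phi(\sigma_{L,v})}\|_{L^2(\mu_L)}\,e^{-\phi(\sigma_{L,v})}\psi .
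\]
With $\sigma=\sigma_{L,v}$ and $\nu=\nu_{L,v}$, the quadratic form of
$\mathcal U_{L,v}H_L(P)\,\mathcal U_{L,v}^*$ is
\begin{equation}\label{eq:form}
\frac12\int\|\partial F+\sigma F\|_2^2\,d\nu+\lambda\int\phi_0|F|^2d\nu
-J\sum_{|e|=1}e^{iP\cdot e}\int\overline F\,T_eF\,d\nu ,
\end{equation}
where $T_eF=e^{\phi(\sigma(\cdot-e)-\sigma)}\tau_eF$. The operators $T_e$ are unitary.

\section{Statement of Main Results}\label{sec:main}

Let $\CC$ be the space of smooth functions of finitely many $\phi_x$ which are bounded together
with their derivatives. We first describe the renormalized Hamiltonian in infinite volume.

\begin{prop}\label{prop:ren}
Let $|v|<1$. As $R\to\infty$, the probability measures proportional to
$e^{2\phi(\one_{|x|\le R}\Re\sigma_v)}\mu$ converge weakly to a measure $\nu_v$. With
$\sigma=\sigma_v$ and $\nu=\nu_v$, the form \eqref{eq:form} is well defined and closable on
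$\CC$. Its closure defines a self-adjoint operator $\widehat H_v(P)\ge E(P)$ in $L^2(\nu_v)$.
If $v_L\to v$, then $\nu_{L,v_L}\to\nu_v$ weakly and the forms of
$\mathcal U_{L,v_L}H_L(P)\,\mathcal U_{L,v_L}^*$ converge on $\CC$ to that of $\widehat H_v(P)$.
\end{prop}

If $v_L\to v$, we say that $f_L\in L^2(\nu_{L,v_L})$ \emph{converges} to $f\in L^2(\nu_v)$ if
\[
\|f_L-G\|_{L^2(\nu_{L,v_L})}\to\|f-G\|_{L^2(\nu_v)}\qquad\text{for all }G\in\CC .
\]
This is the natural notion of strong convergence for varying measures. Our main result is the
following.

\begin{thm}\label{thm:main}
Let $V$ satisfy \eqref{eq:V}, and let $J>0$ and $\lambda\in\R$ be arbitrary. For almost every
$P\in\mathcal S$ the following holds.
\begin{itemize}
\item[(a)] $E$ is differentiable at $P$, the velocity $v=\nabla E(P)$ satisfies $|v|<1$, and
$\widehat H_v(P)$ has a ground state with eigenvalue $E(P)$.
\item[(b)] Let $\psi_L$ be any normalized ground states of $H_L(P)$. Along a subsequence,
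$v_L=\nabla E_L(P)$ exists and tends to $v$, and $\mathcal U_{L,v_L}\psi_L$ converges to a
normalized ground state of $\widehat H_v(P)$.
\end{itemize}
\end{thm}

The second theorem shows that the renormalization cannot be omitted, that it has to depend on
the velocity and on the exact value of $c$, and that the dressed particle does move.

\begin{thm}\label{thm:sectors}
\begin{itemize}
\item[(a)] Let $\lambda\ne0$ and $|v|,|v'|<1$. Then $\nu_v$ is singular with respect to $\mu$,
and with respect to $\nu_{v'}$ unless $v'=\pm v$. It is also singular with respect to the
measure obtained on replacing $c$ in \eqref{eq:cloud} by any other number larger than $|v|$.
\item[(b)] For all $V$, $J$, $\lambda$ as above, $\nabla E\ne0$ on a subset of $\mathcal S$ of
positive measure.
\end{itemize}
\end{thm}

\begin{rem}
In Theorem~\ref{thm:main}(b) the distribution of the field converges to $|f|^2\nu_v$, where $f$
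is the limit vector. Hence for $\lambda\neq0$ it leaves the vacuum sector. For $V(s)=s^2/2$ the
space $L^2(\nu_v)$ carries the usual coherent representation, and one recovers a lattice version
of \cite{HHS}.
\end{rem}

\begin{rem}
The field is scalar and lives on a lattice, and $V''$ is bounded. We do not treat nonlinear
Maxwell fields, for which the sign property in Lemma~\ref{lem:kernel} is not available. As in
\cite{HS}, a null set of momenta is excluded. We do not prove that the thermodynamic limit is
unique; the results hold for each one.
\end{rem}

\section{Outline of the Proofs}\label{sec:outline}

Let $A(\phi)=\partial^2U(\phi)$. If $\psi$ is a ground state of $H_L(P)$, then
$u=\partial\psi$ solves
\begin{equation}\label{eq:outline}
\big(H_L(P-k)-E_L(P)+A\big)u=-\lambda\one_0\psi ,
\end{equation}
where $k$ is the variable dual to the index of $u$ and $\one_x$ is the Kronecker delta. For a
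free field $A=\omega$, and this is the usual pull-through formula. In general $A$ depends on
$\phi$ and does not commute with $k$. Its mean is $\bar A=\ob(k)$. Replacing $A$ by $\bar A$ and
$H_L(P-k)-E_L(P)$ by $-v\cdot\sin k$ suggests $u\approx\sigma_{L,v}\psi$, which is the origin of
\eqref{eq:cloud}. The heart of the paper is the corresponding bound
\begin{equation}\label{eq:goal}
\|\omega^{-1/2-\eta}(\partial\psi-\sigma_{L,v}\psi)\|\le C
\end{equation}
for some $\eta>0$. For a free field and $\eta=0$ it bounds the number of quanta outside the cloud.

The energy estimate for \eqref{eq:outline} only controls $\|\omega^{1/2}u\|$, and the
fluctuation $\At=A-\bar A$ is as large as $\bar A$ itself. We use two properties of $A$, which
are proved in Section~\ref{sec:vac} from a stochastic variational formula. First, for every
configuration $\phi$, the matrix $A$ generates a random walk whose jumps have bounded moments of
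all orders below one. Second, the matrix elements of $\At$ between slowly varying functions are
small in every state of bounded energy. In Section~\ref{sec:ir} we show that spatial decay of
$u$ improves the bound on the low frequencies of $u$, which in turn improves the spatial decay.
Finitely many repetitions lead to \eqref{eq:goal}.

The Brascamp--Lieb inequality then shows that $\mathcal U_{L,v}\psi$ is close, uniformly in
$L$, to a function of the field in a fixed box. This gives compactness, and lower
semicontinuity identifies the limit as a ground state.

\section{The Interacting Vacuum}\label{sec:vac}

Integration by parts gives $\int A_{xy}\,d\mu_L=2\inn{\Omega,\pi_x\pi_y\Omega}$, so
$\bar A=\int A\,d\mu_L$ is the multiplier $\ob$. Differentiating $\Hf\Omega=0$ twice we find
\begin{equation}\label{eq:ric}
\LL A+A^2=W'' .
\end{equation}
The first lemma is essentially \cite[Theorems 4.3 and 6.1]{BL}.

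\begin{lemma}\label{lem:BL}
$\omega\le A(\phi)\le b\,\omega$ for all $\phi$.
\end{lemma}
\begin{proof}
Write $W=\frac12\inn{\phi,\omega^2\phi}+W_1$ with $W_1$ convex, and let
$\Omega_1=e^{-\inn{\phi,\omega\phi}/2}$. By the Feynman--Kac formula,
$e^{-t\Hf}\Omega_1/\Omega_1$ is a constant times the average of
$\exp(-\int_0^tW_1(e^{-s\omega}\phi+Y_s)\,ds)$ over a Gaussian process $Y$. It is log-concave in
$\phi$ by Pr\'ekopa's theorem, and $t\to\infty$ gives $A\ge\omega$. With $b\omega$ in place of
$\omega$ the remainder $W_1$ is concave, and an average of log-convex functions is log-convex.
\end{proof}

Let $\Phi_t$ solve $d\Phi_t=-\partial U(\Phi_t)\,dt+d\mathsf B_t$ with $\Phi_0=\phi$, where
$\mathsf B$ is a Brownian motion. Its generator is $-\LL$. For $0\le\kappa\le1$ and adapted,
absolutely continuous processes $\xi$ with values in $\R^\Lambda$, put
\[
\EE_\kappa(\xi)=\Ex\int_0^\infty\Big(\|\dot\xi_t\|^2+\inn{\xi_t,W''(\Phi_t)\xi_t}
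+\kappa^2\|\xi_t\|^2\Big)dt .
\]
The processes for which this is finite form a Hilbert space. Let $\xi^{\kappa,g}$ be the unique
minimizer with $\xi_0=g$. It is linear in $g$, and $\EE_\kappa(\zeta,\xi^{\kappa,g})$ depends on
$\zeta$ only through $\zeta_0$. Hence there is a symmetric matrix $A_\kappa(\phi)$ with
\begin{equation}\label{eq:EL}
\EE_\kappa(\zeta,\xi^{\kappa,g})=\inn{\zeta_0,A_\kappa(\phi)g}.
\end{equation}

\begin{lemma}\label{lem:control}
If $\EE_0(\xi)<\infty$, then
\begin{equation}\label{eq:control}
\EE_0(\xi)=\inn{\xi_0,A(\phi)\xi_0}+\Ex\int_0^\infty\|\dot\xi_t+A(\Phi_t)\xi_t\|^2dt .
\end{equation}
In particular $A_0=A$, and $\xi^{0,g}$ solves $\dot\xi=-A(\Phi_t)\xi$.
\end{lemma}
\begin{proof}
By It\^o's formula and \eqref{eq:ric}, the drift of $\inn{\xi_t,A(\Phi_t)\xi_t}$ is
$\|\dot\xi+A\xi\|^2-\|\dot\xi\|^2-\inn{\xi,W''\xi}$. The matrix $A$ is bounded,
$\sup_t\|\xi_t\|^2$ is integrable, and $\xi_t\to0$. So the martingale part is uniformly
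integrable and we may take expectations. The solution of $\dot\xi=-A\xi$ has finite energy since
$A\ge m$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $m_\kappa=\sqrt{m^2+\kappa^2}$. For all $\phi$ we have $A_\kappa\one=m_\kappa\one$ and
$A_{xy}\le(A_\kappa)_{xy}\le0$ for $x\ne y$. There is an $\eps_0>0$ such that
$|(A_\kappa)_{xy}|\le C\kappa^{-1}e^{-\eps_0\kappa|x-y|}$ for $0<\kappa\le1$. For every
$\theta<1$,
\begin{equation}\label{eq:moment}
\sup_x\sum_y|A_{xy}|\,\inn{x-y}^\theta\le C_\theta .
\end{equation}
\end{lemma}
\begin{proof}
Substitution in \eqref{eq:EL} shows $\xi^{\kappa,\one}_t=e^{-tm_\kappa}\one$ and
$A_\kappa\one=m_\kappa\one$. We have $\EE_\kappa(|\xi|)\le\EE_\kappa(\xi)$. Thus $g\ge0$ implies
$\xi^{\kappa,g}\ge0$, and $\inn{|g|,A_\kappa|g|}\le\inn{g,A_\kappa g}$ for all $g$. The choice
$g=\one_x-\one_y$ gives $(A_\kappa)_{xy}\le0$. Using \eqref{eq:EL} for $\kappa$ and for $0$,
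\[
\inn{g',(A_\kappa-A)g}=\kappa^2\,\Ex\int_0^\infty\inn{\xi_t^{0,g'},\xi_t^{\kappa,g}}\,dt .
\]
So $A_\kappa-A$ has nonnegative entries. Its row sums are $m_\kappa-m\le\kappa$.

The exponential bound is an estimate of Combes--Thomas type. Let $\xi=\xi^{\kappa,\one_y}$ and
$h(z)=e^{\eps_0\kappa|z-y|}$. On a bond with endpoints $z,z'$ we have
\[
(D(h\xi))^2=D(h^2\xi)\,D\xi+(Dh)^2\xi(z)\xi(z').
\]
Therefore \eqref{eq:EL} gives
$\EE_\kappa(h\xi)\le(A_\kappa)_{yy}+C\eps_0^2\kappa^2\,\Ex\int\|h\xi\|^2dt$. Here
$(A_\kappa)_{yy}\le\EE_\kappa(e^{-t}\one_y)\le C$, so $\EE_\kappa(h\xi)\le C$ for small
$\eps_0$. The expression $(A_\kappa)_{xy}=\EE_\kappa(e^{-t}\one_x,\xi)$ involves $\xi$ and
$\dot\xi$ only within distance one of $x$. It is thus bounded by $C\kappa^{-1}h(x)^{-1}$.

Combining these facts,
\[
\sum_{y:\,|x-y|>r}|A_{xy}|\le\kappa+C\kappa^{-1}\sum_{|z|>r}e^{-\eps_0\kappa|z|}.
\]
For $r\ge1$ and $\kappa=r^{-\theta'}$ with $\theta<\theta'<1$, this is $O(r^{-\theta'})$. Since
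$\sum_y|A_{xy}|\le2A_{xx}\le C$, we obtain \eqref{eq:moment}.
\end{proof}

The next lemma is Nash's argument \cite{Na}.

\begin{lemma}\label{lem:nash}
Let $A_t\ge\omega$ be a continuous family of real symmetric matrices with nonpositive
off-diagonal entries and nonnegative row sums. Let $\mathsf R_t$ be the propagator of
$\dot\zeta=-A_t\zeta$. Then $\mathsf R_t$ is a contraction on every $\ell^p$, and
$\int_0^\infty\|\omega^{1/2}\mathsf R_tg\|^2dt\le\frac12\|g\|^2$. For $1\le p\le2$,
\[
\|\mathsf R_t\|_{\ell^p\to\ell^2}+\|\mathsf R_t^{\,T}\|_{\ell^p\to\ell^2}
\le C(1+t)^{-3(1/p-1/2)} .
\]
\end{lemma}
\begin{proof}
The matrices $\mathsf R_t$ and $\mathsf R_t^{\,T}$ are substochastic, and
$\frac d{dt}\|\zeta\|^2\le-2\|\omega^{1/2}\zeta\|^2$. By \eqref{eq:sob} and H\"older's
inequality, $\|\zeta\|_2^{8/3}\le C\|\omega^{1/2}\zeta\|^2\|\zeta\|_1^{2/3}$. This gives the case
$p=1$, and the others follow by interpolation. The transpose is the propagator of a time
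reversed family.
\end{proof}

We use the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} in the following form. If
$e^{-2\tilde U}d\phi$ is a probability measure and $\partial^2\tilde U>0$, then
\begin{equation}\label{eq:BLineq}
\Var f\le\tfrac12\int\inn{\partial f,(\partial^2\tilde U)^{-1}\partial f}\,e^{-2\tilde U}d\phi .
\end{equation}
For the measures $\mu_L^\rho$ we have $\tilde U=U-\phi(\rho)+{\rm const}$, whose Hessian is
$A$. Hence, for real $g$,
\begin{equation}\label{eq:var}
\tfrac1{2b}\|\omega^{-1/2}g\|^2\le\Var_\rho\phi(g)\le\tfrac12\|\omega^{-1/2}g\|^2 .
\end{equation}
The lower bound is the Cauchy--Schwarz inequality applied to
$\Cov_\rho(\phi(g),\partial_h\tilde U)=\frac12\inn{g,h}$ with $h=\omega^{-1}g$, because
$\Var_\rho\partial_h\tilde U=\frac12\int\inn{h,Ah}\,d\mu_L^\rho$.

Now run the diffusion with drift $-\partial\tilde U$ in its stationary state, and let
$\mathsf R_t$ belong to $A(\Phi_t)$. Differentiating the flow with respect to its starting point
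gives the Helffer--Sj\"ostrand formula
\begin{equation}\label{eq:HS}
\Cov_\rho(F,G)=\frac12\int_0^\infty
\Ex\,\inn{\mathsf R_t\,\partial F(\Phi_0),\partial G(\Phi_t)}\,dt .
\end{equation}
By Lemma~\ref{lem:nash} with $p=8/7$,
\begin{equation}\label{eq:cov}
|\Cov_\rho(F,G)|\le C\,\|\partial F\|_{L^2(\mu_L^\rho;\ell^2)}\,\sup_\phi\|\partial G\|_{8/7}.
\end{equation}

Let $\Gamma=(1+\LL)^{-1/2}$. The following lemma is in the spirit of the
transportation-information inequalities of \cite{GLWY}.

\begin{lemma}\label{lem:conc}
Let $F$ be a real function with mean $\bar F$ under $\mu_L$, and suppose
\[
|F(\phi)-F(\phi')|\le\min\{l_2\|\phi-\phi'\|_2,\ l_\infty\|\phi-\phi'\|_\infty\},
\qquad l_2\le l_\infty .
\]
Then $\|(F-\bar F)\Gamma\|\le Cl_2^{1/3}l_\infty^{2/3}$. In particular $\|\phi_x\Gamma\|\le C$.
\end{lemma}
\begin{proof}
We may assume $\bar F=0$. Let $\Phi,\Phi'$ start at $\phi,\phi'$ and be driven by the same
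Brownian motion. Then $\zeta=\Phi-\Phi'$ solves $\dot\zeta=-A_t\zeta$, where $A_t$ is the average
of $A$ over the segment from $\Phi_t'$ to $\Phi_t$. By Lemma~\ref{lem:nash}, the Lipschitz
constant of $G=\LL^{-1}F=\int_0^\infty e^{-t\LL}F\,dt$ with respect to $\ell^2$ is at most
\[
\int_0^\infty\min\{l_2,\,Cl_\infty t^{-3/2}\}\,dt\le Cl_2^{1/3}l_\infty^{2/3}=:l .
\]
For $f\in C_c^\infty$ it follows that
\[
\|Ff\|^2=\frac12\int\partial G\cdot\partial(F|f|^2)\,d\mu_L
\le\tfrac12\,l\,l_2\|f\|^2+l\,\|Ff\|\,\|\partial f\| ,
\]
which implies the claim. The mean of $\phi_x$ vanishes since $V$ is even.
\end{proof}

Let $S_\ell$ be convolution with the Fej\'er kernel $s_\ell$ of width $\ell$; its properties are
listed in Appendix~\ref{app:lat}. We regard $\At=A-\bar A$, $S_\ell$ and $\Gamma$ as operators on
$\mathcal K=L^2(\mu_L;\ell^2(\Lambda))$, and we fix
\[
\delta=1/200 .
\]

\begin{prop}\label{prop:hom}
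Let $1\le\ell\le L$, $\ell'=\ell^{1-\delta}$ and $0<\theta<1$.
\begin{itemize}
\item[(a)] For all $\phi$ and $g$, \
$\|S_\ell\At(\phi)g\|_2\le C_\theta\,\ell^{-\theta}\min\{\|g\|_2,\ \ell^{-3/2}\|g\|_1\}$.
\item[(b)] $\|\Gamma S_\ell\At S_{\ell'}\|\le C\ell^{-21/20}$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The matrix $\At$ is symmetric, has zero row sums and satisfies \eqref{eq:moment}. Hence
\[
(S_\ell\At)_{xy}=\sum_z\At_{zy}\big(s_\ell(x-z)-s_\ell(x-y)\big).
\]
The bracket is at most $C\ell^{-3}(|y-z|/\ell)^\theta$, and it vanishes unless $y$ or $z$ is
within distance $2\ell$ of $x$. So the absolute row and column sums are $O(\ell^{-\theta})$, and
the columns have $\ell^2$ norm $O(\ell^{-\theta-3/2})$. Schur's test gives the first bound, and
the estimate on the columns gives the second.

(b) Let $g$ be real and $F_g=\inn{g,Ag}$. Couple $\Phi,\Phi'$ as in the last proof, and use the
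minimizer $\xi=\xi^{0,g}$ for $\phi$ as a trial process for $\phi'$. Then
\[
F_g(\phi')-F_g(\phi)\le\sup|V'''|\ \Ex\int_0^\infty\sum_{x,j}
|D_j\zeta_t(x)|\,|D_j\xi_t(x)|^2\,dt .
\]
We have $\Ex\int\|D\xi\|^2dt\le F_g(\phi)\le b\|\omega^{1/2}g\|^2$. Lemma~\ref{lem:nash} gives
\[
\|D\xi_t\|_\infty\le2\|g\|_\infty,\qquad\|D\zeta_t\|_\infty\le2\|\phi-\phi'\|_\infty,\qquad
\int_0^\infty\|D\zeta_t\|^2dt\le C\|\phi-\phi'\|_2^2 .
\]
So $F_g$ has the Lipschitz constants $l_2=C\|g\|_\infty\|\omega^{1/2}g\|$ and
$l_\infty=C\|\omega^{1/2}g\|^2$. For $g=s_\ell(\cdot-x)\pm s_{\ell'}(\cdot-y)$ these are at most
$C\ell'^{-5}$ and $C\ell'^{-4}$. By Lemma~\ref{lem:conc} and polarization,
\[
\|\Gamma\,(S_\ell\At S_{\ell'})_{xy}\|\le C\ell'^{-13/3}
\]
as an operator on $L^2(\mu_L)$. Let $r=8\ell^{13/12}$. By Schur's test, the entries with
$|x-y|\le r$ contribute at most $Cr^3\ell'^{-13/3}=C\ell^{-13/12+13\delta/3}$. The other entries
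involve only $\At_{x'y'}$ with $|x'-y'|>r/2$. By \eqref{eq:moment} with $\theta=0.99$ and Schur's
test for fixed $\phi$, they contribute at most $Cr^{-0.99}$. Both terms are $O(\ell^{-21/20})$.
\end{proof}

\section{Transformation of the Hamiltonian}\label{sec:trafo}

Functions on $\Lambda$ are extended to $\Z^3$ by zero. Suppose $v_L\to v$ with $|v|<1$, and write
$\sigma_L=\sigma_{L,v_L}$. Lemma~\ref{lem:symbol} gives
\begin{equation}\label{eq:sigma}
|\sigma_L(x)|\le C\inn x^{-2},\qquad|\sigma_L(x-e)-\sigma_L(x)|\le C\inn x^{-3}.
\end{equation}
The frequencies with $\omega\le\kappa$ contribute $O(\kappa^2)$ to $\sigma_L(x)$, so
$\sigma_L\to\sigma_v$ pointwise by convergence of Riemann sums. Hence $\sigma_L\to\sigma_v$ in
$\ell^2$, and the differences in \eqref{eq:sigma} converge in $\ell^{8/7}$.

\begin{proof}[Proof of Proposition~\ref{prop:ren}]
\emph{Step 1: the measures.} The derivative of $\int F\,d\mu_L^\rho$ with respect to $\rho$ in
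the direction $\rho'$ is $2\Cov_\rho(\phi(\rho'),F)$. By \eqref{eq:cov},
\begin{equation}\label{eq:lip}
\Big|\int F\,d\mu_L^\rho-\int F\,d\mu_L^{\rho'}\Big|
\le C\|\rho-\rho'\|_2\,\sup_\phi\|\partial F\|_{8/7}.
\end{equation}
With $\rho'=0$ this bounds the mean of $\phi(g)$. The second derivative of
$s\mapsto\log\int e^{s\phi(g)}d\mu_L^\rho$ is a variance as in \eqref{eq:var}. Using
\eqref{eq:sob} we get, for real $g$,
\begin{equation}\label{eq:laplace}
\log\int e^{\phi(g)}d\mu_L^\rho\le C\|\rho\|_2\|g\|_{8/7}+C\|g\|_{8/7}^2 .
\end{equation}
For finitely supported $\rho$ it follows that $\mu_L^\rho$ converges weakly to the normalization
$\mu^\rho$ of $e^{2\phi(\rho)}\mu$. By \eqref{eq:lip} and the tightness provided by
\eqref{eq:laplace}, the map $\rho\mapsto\mu^\rho$ extends continuously to $\ell^2$, and
$\mu_L^{\rho_L}\to\mu^\rho$ whenever $\rho_L\to\rho$ in $\ell^2$. This defines
$\nu_v=\mu^{\Re\sigma_v}$ and shows $\nu_{L,v_L}\to\nu_v$.

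\emph{Step 2: convergence of the forms.} The bound \eqref{eq:laplace} passes to the limit. So
$\phi(g)$ is defined under $\nu_v$ for all $g\in\ell^{8/7}$. For each $q<\infty$ the map
$g\mapsto e^{\phi(g)}\in L^q$ is continuous on $\ell^{8/7}$, uniformly in $L$. Approximating by
finitely supported $g$, we see that every term of \eqref{eq:form} converges for $F\in\CC$. The
same holds for $\|T_eF\|$. Therefore the limiting $T_e$ are isometries, and the limiting form is
real and bounded below by $E(P)$.

\emph{Step 3: closability.} For $G\in\CC$,
\[
\Big|\int\partial_xG\,d\nu_{L,v_L}\Big|=2\Big|\int G\,\partial_x\tilde U\,d\nu_{L,v_L}\Big|
\le C\|G\|,
\]
since the second moment of $\partial_x\tilde U$ is half the mean of $A_{xx}$. This bound survives
the limit. Applied to products of two functions in $\CC$, it shows that each $\partial_x$ has a
densely defined adjoint. So the gradient $\partial$ is closable in $L^2(\nu_v)$. Let $\DD$ be the
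domain of its closure. Lemma~\ref{lem:conc}, applied to $\mathcal U_{L,v_L}^*F$, gives
$\|\phi_0F\|\le C(\|F\|+\|\partial F+\sigma_vF\|)$ in the limit. Thus \eqref{eq:form} is an
infinitesimally form bounded perturbation of $\frac12\|\partial F\|^2$, and it is closed on $\DD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors}(a)]
Let $\rho,\rho'$ be real functions which are $O(\inn x^{-2})$, and suppose that $h=\rho-\rho'$
satisfies $\|\omega_0^{-1/2}h\|=\infty$. We claim that $\mu^\rho$ and $\mu^{\rho'}$ are mutually
singular.

Let $g=\one_{|x|\le R}\,h$. Then $N_R=\|\omega_0^{-1/2}g\|^2$ tends to infinity with $R$ by
Fatou's lemma. In finite volume, \eqref{eq:HS} and Lemma~\ref{lem:nash} give, for every tilt,
\[
|\Cov(\phi(g),\phi(h-g))|\le\int_0^R\|g\|_1\|h-g\|_\infty\,dt
+C\int_R^\infty t^{-3/2}\|g\|_1\|h-g\|_2\,dt\le C .
\]
Interpolate linearly between $\rho'$ and $\rho$, use \eqref{eq:var}, and let $L\to\infty$. We
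find that the means of $\phi(g)$ under $\mu^\rho$ and $\mu^{\rho'}$ differ by at least
$N_R/b-C$, while both variances are at most $N_R/2$. The claim follows from Chebyshev's
inequality as $R\to\infty$.

The Fourier transform of $\Re\sigma_v$ is
$-\lambda c\,\omega_0/(c^2\omega_0^2-(v\cdot\sin k)^2)$. In each case listed in the theorem,
$|\hat h(k)|\ge C^{-1}|k|^{-1}$ for small $k$ in some open cone. So the claim applies.
\end{proof}

\section{Perturbation Theory}\label{sec:pert}

This section follows the approach of \cite{HS}. We call $L$ \emph{$M$-regular} at $P$ if there is
a $v_L\in\R^3$ such that, for $j=1,2,3$ and all sufficiently small $q\in\R$,
\[
E_L(P+qe_j)\ge E_L(P)+q\,v_{L,j}-Mq^2 .
\]
By Lemma~\ref{lem:E}, $E_L$ is then differentiable at $P$, with $v_L=\nabla E_L(P)$ and
$|v_L|\le\vartheta(P)$.

\begin{lemma}\label{lem:ae}
For almost every $P$, the function $E$ is differentiable at $P$, and there are an $M<\infty$ and
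a subsequence of $M$-regular $L$. Along it, $v_L\to\nabla E(P)$.
\end{lemma}
\begin{proof}
On each line parallel to an axis, the concave function $E_L-J|P|^2$ has a second order Taylor
expansion almost everywhere. The nonnegative function $2J-\partial_{P_j}^2E_L$ has integral at
most $4\pi J$ over a period. By Fubini's theorem and Fatou's lemma,
\[
\liminf_L\sum_j\big(2J-\partial_{P_j}^2E_L(P)\big)<\infty
\]
for almost every $P$. Concave functions are differentiable almost everywhere, and gradients of
convergent concave functions converge where the limit is differentiable.
\end{proof}

From now on $P\in\mathcal S$ is fixed, and constants may depend on $P$ and $M$. We write
$H=H_L(P)$ and $\mathsf v_j=\partial H_L(P)/\partial P_j$, and $\psi$ is a normalized ground
state of $H$. By Lemmas~\ref{lem:E} and \ref{lem:BL}, the resolvent
\[
R(k)=\big(H_L(P-k)-E_L(P)+\ob(k)\big)^{-1}
\]
is well defined, with $R(k)^{-1}\ge(1-\vartheta(P))\,\omega(k)$.

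\begin{lemma}\label{lem:res}
We have $\|R(k)\Gamma^{-1}\|\le C\omega(k)^{-1}$. If $L$ is $M$-regular, then
\[
\|\lambda R(k)\psi+\hat\sigma_{L,v_L}(k)\psi\|\le C\omega(k)^{-1+\gamma},
\]
where $\gamma\le1/2$ is as in Proposition~\ref{prop:sound}.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:E}(iii) gives
\begin{equation}\label{eq:compare}
H-E_L(P)+\omega(k)\le CR(k)^{-1}.
\end{equation}
Hence $\omega(k)(1+\LL)\le CR(k)^{-1}$ by Lemma~\ref{lem:E}(i). The first claim follows on
writing $R=R^{1/2}R^{1/2}$.

Let $X_j=(\mathsf v_j-v_{L,j})\psi$. The operator $H_L(P+qe_j)-E_L(P)-qv_{L,j}+Mq^2$ is
nonnegative for small $q$. Take its expectation in $\psi+qf$, with $f$ in the form domain. The
first order in $q$ must vanish, and the second order gives
\[
\inn{f,(H-E_L(P))f}+2\Re\inn{f,X_j}+J+M\ge0 .
\]
Thus $|\inn{f,X_j}|^2\le(J+M)\inn{f,(H-E_L(P))f}$. By \eqref{eq:compare} we obtain
$\|R(k)^{1/2}X_j\|\le C$, and so $\|R(k)X_j\|\le C\omega(k)^{-1/2}$.

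Let $d(k)\ge(1-\vartheta(P))\omega(k)$ be the denominator of $\hat\sigma_{L,v_L}$. We have
$H_L(P-k)=H-\mathsf v\cdot\sin k+O(\omega^2)$ in norm. Together with
Proposition~\ref{prop:sound} this gives
\[
(R(k)^{-1}-d(k))\psi=-\sum_j\sin k_j\,X_j+O(\omega^{1+\gamma}).
\]
Apply $R(k)/d(k)$ to find $\|d^{-1}\psi-R\psi\|\le C\omega^{-1}(\omega^{1/2}+\omega^\gamma)$.
\end{proof}

\section{Infrared Bounds}\label{sec:ir}

Let $u=\partial\psi\in\mathcal K$. By Lemma~\ref{lem:E}(i) we have $\|u\|\le C$. Let $\mathsf H$
be the operator in $\mathcal K$ which multiplies $\hat z(k)$ by $H_L(P-k)-E_L(P)$, that is,
\[
(\mathsf Hz)(y)=(\LL+\lambda\phi_0-E_L(P))\,z(y)-J\sum_{|e|=1}e^{iP\cdot e}\,\tau_ez(y-e).
\]
By Lemmas~\ref{lem:E}(iii) and \ref{lem:BL},
\begin{equation}\label{eq:coercive}
\mathsf H+A\ge(1-\vartheta(P))\,\omega .
\end{equation}

\begin{lemma}[Pull-through identity]\label{lem:pull}
We have $(\mathsf H+A)u=-\lambda\one_0\psi$. Consequently
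\begin{equation}\label{eq:pull}
\hat u(k)=-\lambda R(k)\psi-\hat w(k),\qquad\text{where }\ \hat w(k)=R(k)\,(\At u)^\wedge(k).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conc}, $\phi_0\psi\in L^2(\mu_L)$, so $\psi$ is in the domain of $\LL$.
Bochner's identity and $A\ge0$ give $\|\partial^2\psi\|\le2\|\LL\psi\|$. Thus $u$ is in the form
domain of $\mathsf H$. Now differentiate the eigenvalue equation, using
\[
\partial_y\LL=\LL\partial_y+\sum_zA_{yz}\partial_z,\qquad
\partial_y\tau_e=\tau_e\partial_{y-e},
\]
and split $A=\bar A+\At$.
\end{proof}

The next proposition shows that $w$ does not contribute to the cloud. We set $\beta=\delta/8$.

\begin{prop}\label{prop:boot}
For every $s\in[0,\frac12)$ there is a constant $C$ such that, for all $r\ge1$ and $\kappa>0$,
\begin{align}
\|\one_{|y|\ge r}\,u\|&\le Cr^{-s},\label{eq:Ds}\\
\|\one_{\omega\le\kappa}\,w\|&\le C\kappa^{s+\beta}.\label{eq:Ws}
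\end{align}
\end{prop}
\begin{proof}
The bound \eqref{eq:Ds} holds for $s=0$. Suppose it holds for some $s\in[0,\frac12)$. We deduce
\eqref{eq:Ws} for this $s$, and then \eqref{eq:Ds} with a larger exponent. H\"older's inequality
on dyadic shells gives
\begin{equation}\label{eq:lp}
\|\one_{|y|\le2r}\,u\|_{L^2(\mu_L;\ell^p)}\le Cr^{3/p-3/2-s},\qquad p=1,\ \tfrac32 .
\end{equation}
Let $\chi(y)=\min\{1,(|y|/r-1)_+\}$. It vanishes for $|y|\le r$ and equals one for $|y|\ge2r$.

\medskip\noindent\emph{Step 1: for every $\eps\in(0,1)$,}
\begin{equation}\label{eq:cacc}
\|\omega^{1/2}\chi u\|\le C_\eps\,r^{-1/2-s+\eps}.
\end{equation}
Since $\chi(0)=0$, Lemma~\ref{lem:pull} and \eqref{eq:coercive} give
\[
\|\omega^{1/2}\chi u\|^2\le C\,|\inn{\chi u,[\mathsf H,\chi]u}|+C\,|\inn{\chi u,[A,\chi]u}| .
\]
The commutator $[\mathsf H,\chi]$ has norm $O(r^{-1})$ and involves only $u(y)$ with
$|y|\ge r-1$. So the first term is $O(r^{-1-2s})$. By \eqref{eq:moment} and Schur's test,
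$[A(\phi),\chi]$ has norm $O(r^{-1+\eps})$ on every $\ell^p$, uniformly in $\phi$. Split $u$ at
$|y|=r$ in $[A,\chi]u$. The outer part contributes $O(r^{-1+\eps-2s})$. For the inner part we pair
$\ell^3$ with $\ell^{3/2}$ and use \eqref{eq:sob} and \eqref{eq:lp}. It contributes at most
$C\|\omega^{1/2}\chi u\|\,r^{-1+\eps}r^{1/2-s}$. This proves \eqref{eq:cacc}.

\medskip\noindent\emph{Step 2: proof of \eqref{eq:Ws}.}
Let $1\le\ell\le L$. Choose $\ell'=\ell^{1-\delta}$, $r=\ell^{1-\delta/4}$, $\eps=\delta/16$ and
$\theta=1-\eps$, and decompose
\[
u=(1-\chi)u+(1-S_{\ell'})\chi u+S_{\ell'}\chi u .
\]
For the first part we use the $\ell^1$ bound in Proposition~\ref{prop:hom}(a) and \eqref{eq:lp}:
\[
\|S_\ell\At(1-\chi)u\|\le C\ell^{-5/2+\eps}\,r^{3/2-s}\le C\ell^{-1-s+\eps-\delta/4}.
\]
For the second we use the $\ell^2$ bound there, together with \eqref{eq:high} and \eqref{eq:cacc}:
\[
\|S_\ell\At(1-S_{\ell'})\chi u\|\le C\ell^{-1+\eps}\,\ell'^{1/2}\,r^{-1/2-s+\eps}
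\le C\ell^{-1-s+2\eps-\delta/4}.
\]
For the third we use Proposition~\ref{prop:hom}(b) and \eqref{eq:Ds}:
\[
\|\Gamma S_\ell\At S_{\ell'}\chi u\|\le C\ell^{-21/20}\,r^{-s}\le C\ell^{-1-s-1/20+\delta/8}.
\]
Altogether $\|\Gamma S_\ell\At u\|\le C\ell^{-1-s-\beta}$. Given $m\le\kappa\le4$, take
$\ell=\ell(\kappa)$ from Appendix~\ref{app:lat}, so that $\ell\asymp\kappa^{-1}$ and
$\hat s_\ell\ge\frac12$ on $\{\omega\le\kappa\}$. On this set
\[
\hat w(k)=\hat s_\ell(k)^{-1}R(k)\Gamma^{-1}\,(\Gamma S_\ell\At u)^\wedge(k).
\]
Lemma~\ref{lem:res} yields $\|\one_{\kappa/2<\omega\le\kappa}\,w\|\le C\kappa^{s+\beta}$. Since
$m\le\omega\le4$, summation over dyadic shells gives \eqref{eq:Ws}.

\medskip\noindent\emph{Step 3: improvement of \eqref{eq:Ds}.}
Let $a=\min\{\beta,\frac12-s\}$. By \eqref{eq:count}, the part of $-\lambda R(k)\psi$ with
$\omega\le\kappa$ has norm $O(\kappa^{1/2})$. So \eqref{eq:pull} and \eqref{eq:Ws} give
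$\|\one_{\omega\le\kappa}\,u\|\le C\kappa^{s+a}$. By \eqref{eq:fejer} this implies
$\|S_\ell u\|\le C\ell^{-s-a}$.

Now let $1\le r\le L$ and $\ell=r^{1-a}$. The kernel $s_\ell$ has range less than $2r$. Hence
$u=S_\ell u+(1-S_\ell)\chi u$ at all points $y$ with $|y|\ge4r$. Using \eqref{eq:high} and
\eqref{eq:cacc} with $\eps=a/4$, and $s+a\le\frac12$, we obtain
\[
\|\one_{|y|\ge4r}\,u\|\le C\ell^{-s-a}+C\ell^{1/2}r^{-1/2-s+a/4}\le Cr^{-s-a/4}.
\]
For $r>L$ there is nothing to prove. Thus \eqref{eq:Ds} holds with $s+a/4$ in place of $s$. The
iterates of $s\mapsto s+\frac14\min\{\beta,\frac12-s\}$ tend to $\frac12$, so any $s<\frac12$ is
passed after finitely many steps.
\end{proof}

\begin{prop}\label{prop:ir}
There is an $\eta\in(0,\frac12)$ such that, for all $M$-regular $L$ and all $r\ge1$, the vector
$z=\partial\psi-\sigma_{L,v_L}\psi$ satisfies
\[
\|\omega^{-1/2-\eta}z\|\le C,\qquad\|\one_{|y|\ge r}\,z\|\le Cr^{-1/4}.
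\]
\end{prop}
\begin{proof}
Take $s=\frac12-\frac\beta2$ in \eqref{eq:Ws}. Then $\|\omega^{-1/2-\eta}w\|\le C$ for
$\eta<\beta/2$. By \eqref{eq:pull} and Lemma~\ref{lem:res},
$\|\hat z(k)+\hat w(k)\|\le C\omega(k)^{-1+\gamma}$. By \eqref{eq:count}, this gives
$\|\omega^{-1/2-\eta}(z+w)\|\le C$ for $\eta<\gamma$. The second bound follows from
\eqref{eq:Ds} and \eqref{eq:sigma}.
\end{proof}

\section{Compactness Argument}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P\in\mathcal S$ and the subsequence be as in Lemma~\ref{lem:ae}. Then
$|v|\le\vartheta(P)<1$. Write $\sigma_L=\sigma_{L,v_L}$, $\nu_L=\nu_{L,v_L}$ and
$f_L=\mathcal U_{L,v_L}\psi_L$. Let $q_L$ and $q$ be the forms \eqref{eq:form} in finite and
infinite volume. We have $\|f_L\|=1$ and $q_L[f_L]=E_L(P)$, and $\|\phi_xf_L\|\le C$ by
Lemma~\ref{lem:conc}. Moreover
\[
z_L:=\partial f_L=\mathcal U_{L,v_L}(\partial\psi_L-\sigma_L\psi_L)
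\]
obeys the bounds of Proposition~\ref{prop:ir} in $L^2(\nu_L;\ell^2)$.

For an integer $R\ge2$ let $Q=\{x:|x_j|\le R\}$. For $L>2R+1$ let $F_L^R$ be the conditional
expectation of $f_L$ under $\nu_L$, given the field $\phi_Q$ in $Q$. Put $\eps_R=R^{-\eta/4}$.

\medskip\noindent\emph{Step 1: $\|f_L-F_L^R\|\le C\eps_R$.}
The conditional measure has the Hessian $A_{Q^cQ^c}$. Let $z'$ be any vector supported in $Q$.
The integrand in \eqref{eq:BLineq} is
\[
\sup_{g|_Q=0}\big(2\Re\inn{g,z_L-z'}-\inn{g,Ag}\big)\le\|\omega^{-1/2}(z_L-z')\|_2^2 .
\]
Let $r=R/2$ and $\ell=r^{1/4}$, and choose $z'=(1-S_\ell)\one_{|y|<r}\,z_L$. Then
\[
z_L-z'=S_\ell z_L+(1-S_\ell)\one_{|y|\ge r}\,z_L .
\]
By \eqref{eq:fejer}, \eqref{eq:high} and Proposition~\ref{prop:ir},
\[
\|\omega^{-1/2}(z_L-z')\|\le C\ell^{-\eta}+C\ell^{1/2}r^{-1/4}\le C\eps_R .
\]

\medskip\noindent\emph{Step 2: $q_L[F_L^R]\le E_L(P)+C\eps_R$.}
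Write $\nu_L=e^{-2\tilde U}d\phi$. For real $g$ supported in $Q$,
\[
\partial_gF_L^R=\Ex[\partial_gf_L\,|\,\phi_Q]-2\Cov(f_L,\partial_g\tilde U\,|\,\phi_Q).
\]
The gradient of $\partial_g\tilde U$ is $Ag$. By \eqref{eq:BLineq}, its conditional variance is
at most $\frac12\sup_\phi\inn{g,Ag}\le C\|g\|^2$. Hence Step~1 gives
\[
\big\|\partial F_L^R-\one_Q\,\Ex[\partial f_L\,|\,\phi_Q]\big\|\le C\eps_R .
\]
By Jensen's inequality and $\|\one_{Q^c}\sigma_L\|_2\le CR^{-1/2}$, we conclude
\[
\|\partial F_L^R+\sigma_LF_L^R\|\le\|\partial f_L+\sigma_Lf_L\|+C\eps_R .
\]
Jensen's inequality also gives $\|\phi_xF_L^R\|\le C$ for $x\in Q$. As the $T_e$ are unitary, the
other terms of \eqref{eq:form} change by $O(\eps_R)$ when $f_L$ is replaced by $F_L^R$.

\medskip\noindent\emph{Step 3: the limit $L\to\infty$ at fixed $R$.}
Let $p_L=e^{-h_L}$ be the density of $\phi_Q$ under $\nu_L$. The function $h_L$ is convex by
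Pr\'ekopa's theorem, and $\partial^2h_L\le2\,\Ex[A_{QQ}\,|\,\phi_Q]\le C$. The identities
$\int p_L=1$ and $\int p_L\,\partial h_L=0$, together with the moment bounds from
\eqref{eq:laplace}, show that $\partial h_L(0)$ and $h_L(0)$ are bounded uniformly in $L$.
Therefore $p_L$ converges locally uniformly to a positive continuous function $p$, which is the
density of $\phi_Q$ under $\nu_v$.

It follows that $F_L^R$ is bounded in $H^1_{\rm loc}(\R^Q)$. By Rellich's theorem and a diagonal
argument, there is a subsequence along which, for every $R$, it converges to some $F^R$, strongly
in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. The bounds on $\|\phi_xF_L^R\|$ control the
tails, so that
\[
\sqrt{p_L}\,F_L^R\to\sqrt p\,F^R\quad\text{in }L^2(\R^Q).
\]
Hence $F_L^R$ converges to $F^R$ in the sense of Section~\ref{sec:main}. The limit has a square
integrable gradient, and it belongs to $\DD$ by truncation and mollification.

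The first term of \eqref{eq:form} is lower semicontinuous along this sequence, and the second
converges. For the third we approximate $F^R$ by an element of $\CC$. Since the $T_e$ are
isometries and their matrix elements converge on $\CC$, this term converges as well. Thus
\[
q[F^R]\le E(P)+C\eps_R .
\]

\medskip\noindent\emph{Step 4: the limit $R\to\infty$.}
By Step~1, $\|F^R-F^{R'}\|\le C(\eps_R+\eps_{R'})$. So $F^R$ has a limit $f\in L^2(\nu_v)$.
Step~1 also shows that $f_L$ converges to $f$, and in particular $\|f\|=1$. A closed semibounded
form is lower semicontinuous. Hence $f\in\DD$ and $q[f]\le E(P)$. Since
$\widehat H_v(P)\ge E(P)$ by Proposition~\ref{prop:ren}, the vector $f$ is a ground state with
eigenvalue $E(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors}(b)]
Suppose that $\nabla E=0$ almost everywhere in the convex set $\mathcal S$. Then $E=E(0)$ on
$\mathcal S$. By Theorem~\ref{thm:main} there is a $P\ne0$ in $\mathcal S$ such that
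$\widehat H_0(P)$ has a ground state $f$ with eigenvalue $E(0)$. The cloud $\sigma=\sigma_0$ is
real, so the $T_e$ preserve positivity.

Write $f=\Theta g$ with $g=|f|$, and $\Theta=0$ where $g=0$. By the chain rule, $g\in\DD$ and
\[
\|\partial f+\sigma f\|^2=\|\partial g+\sigma g\|^2+\|\Im(\overline\Theta\,\partial f)\|^2 .
\]
Also $|\inn{f,T_ef}|\le\inn{g,T_eg}$. Since $\widehat H_0(0)\ge E(0)$, the function $g$ is a
ground state of $\widehat H_0(0)$, and
\begin{equation}\label{eq:equal}
\partial f=\Theta\,\partial g,\qquad\Re\big(e^{iP\cdot e}\inn{f,T_ef}\big)=\inn{g,T_eg}.
\end{equation}
Test the eigenvalue equation for $g$ with $(g+\eps)^{-1}\in\DD$. The hopping term has a sign, and
for $X=\partial g/(g+\eps)$ we obtain $\frac12\|X\|^2\le\|\sigma\|_2\|X\|+C$. Letting $\eps\to0$
shows that $\partial g/g$ is square integrable on $\{g>0\}$. Hence the gradient of $f/(g+\eps)$,
which equals $\eps\,\Theta\,\partial g/(g+\eps)^2$, tends to zero in $L^2$.

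The bound \eqref{eq:cov} extends to $\nu_0$, for $F\in\DD$ and $G\in\CC$. It shows that $\Theta$
is uncorrelated with every $G\in\CC$, so $\Theta$ is constant. Therefore $g>0$ almost everywhere
and $\inn{f,T_ef}=\inn{g,T_eg}>0$. Now \eqref{eq:equal} forces $\cos P_j=1$ for all $j$, which
contradicts $P\ne0$.
\end{proof}

\appendix

\section{Lattice Estimates}\label{app:lat}

Since $m=1/L$, we have for all $\kappa>0$
\begin{equation}\label{eq:count}
L^{-3}\,\#\{k\in\Lambda^*:\omega(k)\le\kappa\}\le C\kappa^3 .
\end{equation}

\begin{lemma}\label{lem:symbol}
Let $n\in\{0,1\}$, and let $a$ be a periodic function on $\R^3$ with
$|\partial^\alpha a|\le C_\alpha\,\omega^{-n-|\alpha|}$ for all $\alpha$. Then its inverse Fourier
transform on $\Lambda$ is $O(\inn x^{n-3})$. The same holds on $\Z^3$ with $m=0$.
\end{lemma}
\begin{proof}
Decompose $a$ smoothly into dyadic pieces on which $\omega\asymp\kappa$. Integration by parts
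bounds the Fourier coefficients of such a piece by $C\kappa^{3-n}(1+\kappa|x|)^{-4}$.
Periodization preserves this bound, because $\kappa L\ge C^{-1}$. Now sum over $\kappa$.
\end{proof}

The lemma applies to $\hat\sigma_{L,v}$ and $(e^{-ik\cdot e}-1)\hat\sigma_{L,v}$, uniformly for
$v$ in compact subsets of the unit ball. It also applies to $\omega^{-1}$. Hence the
Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{eq:sob}
\|\omega^{-1/2}g\|_2\le C\|g\|_{3/2},\qquad\|g\|_3\le C\|\omega^{1/2}g\|_2 .
\end{equation}

For $1\le\ell\le L$ let $n=\lfloor\ell\rfloor$, and let $s_\ell$ be the periodization of
$\prod_jn^{-1}(1-|x_j|/n)_+$. It is nonnegative, has sum one, is supported where all
$|x_j|<\ell$, and satisfies
\[
s_\ell\le C\ell^{-3},\qquad|Ds_\ell|\le C\ell^{-4},\qquad
\|\omega^{1/2}s_\ell\|^2\le C\ell^{-4}.
\]
From $\hat s_\ell(k)=\prod_j\big(\sin(nk_j/2)/(n\sin(k_j/2))\big)^2$ one reads off
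\begin{equation}\label{eq:fejer}
0\le\hat s_\ell\le\min\{1,\,C(\ell\omega)^{-1}\},\qquad1-\hat s_\ell\le C\ell\omega
\end{equation}
on $\Lambda^*$. In particular
\begin{equation}\label{eq:high}
\|\omega^{-1/2}(1-S_\ell)\|\le C\ell^{1/2}.
\end{equation}
For $m\le\kappa\le4$ we put $\ell(\kappa)=\max\{1,\eps_1/\kappa\}$. If $\eps_1>0$ is a small
constant, then $\ell(\kappa)\le L$ and $\hat s_{\ell(\kappa)}\ge\frac12$ on $\{\omega\le\kappa\}$.

\section{The Speed of Sound}\label{app:sound}

We prove Proposition~\ref{prop:sound}, using only Section~\ref{sec:vac} and
Appendix~\ref{app:lat}. The bounds on $c_L$ follow from $\omega\le\ob\le b\omega$. Let
$\ob_\kappa$ be the symbol of $\int A_\kappa\,d\mu_L$. We compare $\ob$ with $\ob_\kappa$, which
is smooth on the scale $\kappa$.

\medskip\noindent\emph{Step 1: if $\omega(k)\le\kappa\le1$, then}
\begin{equation}\label{eq:B1}
|\ob_\kappa(k)^2-\ob(k)^2-\kappa^2|\le C\kappa^{2+\delta/4}.
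\end{equation}
Let $g=L^{-3/2}e^{ik\cdot x}$, $\ell=\ell(\kappa)$ and $\ell'=\ell^{1-\delta}$, so that
$g=S_\ell g/\hat s_\ell(k)$. Insert $1=S_{\ell'}+(1-S_{\ell'})$ to the left of $\At$. Then use
the adjoints of both bounds in Proposition~\ref{prop:hom}, with $\theta=1-\delta/4$, together
with $\Gamma1=1$ and \eqref{eq:high}. This gives
\[
\eps:=\|(\omega+\kappa)^{-1/2}\At g\|_{\mathcal K}
\le C\kappa^{-1/2}\ell^{-21/20}+C\ell'^{1/2}\ell^{-\theta}\le C\kappa^{1/2+\delta/4}.
\]
Start the diffusion in $\mu_L$, allow complex $\xi$, and abbreviate $a=\ob(k)$ and
$a'=\sqrt{a^2+\kappa^2}$. By \eqref{eq:control},
\begin{equation}\label{eq:B2}
\ob_\kappa(k)-a=\min_{\xi_0=g}\ \Ex\int_0^\infty
\big(\|\dot\xi+A\xi\|^2+\kappa^2\|\xi\|^2\big)\,dt .
\end{equation}

For an upper bound take $\xi=e^{-a't}g+\xi'$, where $\xi_0'=0$ and
$\dot\xi'+(A+\kappa)\xi'=-e^{-a't}\At g$. The energy estimate for this equation gives
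$\kappa\,\Ex\int\|\xi'\|^2dt\le\eps^2/(2a')$. We have
$\dot\xi+A\xi=(a-a')e^{-a't}g-\kappa\xi'$ and $((a'-a)^2+\kappa^2)/(2a')=a'-a$. Therefore
\[
(\ob_\kappa(k)-a)^{1/2}\le(a'-a)^{1/2}+C\eps .
\]
In particular $\ob_\kappa(k)\le C\kappa$.

For a lower bound let $\xi$ be the minimizer and $y(t)=\Ex\inn{g,\xi_t}$. Then $y(0)=1$ and
\[
\dot y+ay=\Ex\inn{g,\dot\xi+A\xi}-\Ex\inn{\At g,\xi}.
\]
The last term has norm at most $C\eps$ in $L^2(dt)$, since
\[
\Ex\int_0^\infty\|(\omega+\kappa)^{1/2}\xi\|^2dt\le C\kappa^{-1}\EE_\kappa(\xi)
=C\kappa^{-1}\ob_\kappa(k)\le C .
\]
On the other hand,
\[
\int_0^\infty\big(|\dot y+ay|^2+\kappa^2|y|^2\big)dt
=\int_0^\infty\big(|\dot y|^2+a'^2|y|^2\big)dt-a\ge a'-a .
\]
So \eqref{eq:B2} gives $(a'-a)^{1/2}\le(\ob_\kappa(k)-a)^{1/2}+C\eps$. The two bounds imply
$|\ob_\kappa(k)-a'|\le C\kappa^{1+\delta/4}$, and hence \eqref{eq:B1}.

\medskip\noindent\emph{Step 2: Taylor expansion.}
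By Lemma~\ref{lem:kernel},
\[
\ob_\kappa(k)=m_\kappa+\sum_{x\ne0}K_\kappa(x)(1-\cos k\cdot x),\qquad K_\kappa\ge0 .
\]
The kernel $K_\kappa$ is invariant under the symmetries of the cube, because $V$ is even. Use
\eqref{eq:moment} for $|x|$ up to a power of $\kappa^{-1}$ slightly larger than one, and the
exponential bound beyond. This shows
$\sum_xK_\kappa(x)|x|^n\le C\kappa^{1-n-\delta/32}$ for $n=2,4$. Expanding the cosine and
squaring, we find a number $b_\kappa$ such that, for $\omega(k)\le\kappa$,
\[
\ob_\kappa(k)^2=m^2+\kappa^2+b_\kappa\,\omega_0(k)^2+O(|k|^4\kappa^{-2-\delta/16}).
\]
For $k\ne0$ let $Y(k)=(\ob(k)^2-m^2)/\omega_0(k)^2$. This function is bounded, and
$Y(k_0)=c_L^2$. By \eqref{eq:B1},
\begin{equation}\label{eq:B3}
|Y(k)-b_\kappa|\le C\big(\kappa^{2+\delta/4}|k|^{-2}+|k|^2\kappa^{-2-\delta/16}\big).
\end{equation}

\medskip\noindent\emph{Step 3: summation over scales.}
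Let $0<|k|\le|k'|\le2|k|$, with $|k|$ small. Apply \eqref{eq:B3} to $k$ and $k'$ with the same
$\kappa=4|k|^{1-\delta/16}$. This gives $|Y(k)-Y(k')|\le C|k|^{\delta/16}$. If $|k|$ is not small,
this bound is trivial. Summing along the momenta $2^jk_0$ we obtain
$|Y(k)-c_L^2|\le C|k|^{\delta/16}$ for all $k\ne0$. Since $\ob(0)=m$,
Proposition~\ref{prop:sound} follows with $\gamma=\delta/16$. \qed

\begin{thebibliography}{GLWY}
\footnotesize

\bibitem[AW]{AW} S.~Armstrong and W.~Wu, $C^2$ regularity of the surface tension for the
$\nabla\phi$ interface model, \emph{Comm. Pure Appl. Math.} 75 (2022), 349--421.

\bibitem[BL]{BL} H.~J.~Brascamp and E.~H.~Lieb, On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an
application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem[BN]{BN} F.~Bloch and A.~Nordsieck, Note on the radiation field of the electron,
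\emph{Phys. Rev.} 52 (1937), 54--59.

\bibitem[CF]{CF} T.~Chen and J.~Fr\"ohlich, Coherent infrared representations in
non-relativistic QED, arXiv:math-ph/0601009.

\bibitem[CFP]{CFP} T.~Chen, J.~Fr\"ohlich and A.~Pizzo, Infraparticle scattering states in
non-relativistic QED I, II, arXiv:0709.2493 and arXiv:0709.2812.

\bibitem[DD]{DD} P.~Duch and W.~Dybalski, Infrared problem in quantum electrodynamics,
arXiv:2307.06114.

\bibitem[FHV]{FHV} M.~Falconi, B.~Hinrichs and J.~Valent\'{\i}n Mart\'{\i}n, Wave function
renormalization for particle-field interactions, arXiv:2603.07045.

\bibitem[FM]{FM} J.~Fr\"ohlich and P.~A.~Marchetti, Magnetic monopoles and charged states in
four-dimensional, abelian lattice gauge theories, \emph{Europhys. Lett.} 2 (1986), 933--940.

\bibitem[Fr]{Fr} J.~Fr\"ohlich, On the infrared problem in a model of scalar electrons and
massless, scalar bosons, \emph{Ann. Inst. H. Poincar\'e A} 19 (1973), 1--103.

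\bibitem[GLL]{GLL} M.~Griesemer, E.~H.~Lieb and M.~Loss, Ground states in non-relativistic
quantum electrodynamics, \emph{Invent. Math.} 145 (2001), 557--595.

\bibitem[GLWY]{GLWY} A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao, Transportation-information
inequalities for Markov processes, \emph{Probab. Theory Related Fields} 144 (2009), 669--695.

\bibitem[GOS]{GOS} G.~Giacomin, S.~Olla and H.~Spohn, Equilibrium fluctuations for
$\nabla\varphi$ interface model, \emph{Ann. Probab.} 29 (2001), 1138--1172.

\bibitem[HeSj]{HeSj} B.~Helffer and J.~Sj\"ostrand, On the correlation for Kac-like models in
the convex case, \emph{J. Stat. Phys.} 74 (1994), 349--409.

\bibitem[HH]{HH} D.~Hasler and I.~Herbst, Absence of ground states for a class of translation
invariant models of non-relativistic QED, \emph{Comm. Math. Phys.} 279 (2008), 769--787.

\bibitem[HHS]{HHS} D.~Hasler, B.~Hinrichs and O.~Siebert, Non-Fock ground states in the
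translation-invariant Nelson model revisited non-perturbatively, arXiv:2302.06998.

\bibitem[Hi]{Hi} T.~Hidaka, Existence of a ground state for the Nelson model with a singular
perturbation, arXiv:1008.1627.

\bibitem[HS]{HS} D.~Hasler and O.~Siebert, Ground states for infrared renormalized
translation-invariant non-relativistic QED, arXiv preprint, July 2022.

\bibitem[LMS]{LMS} M.~Loss, T.~Miyao and H.~Spohn, Lowest energy states in nonrelativistic QED:
atoms and ions in motion, \emph{J. Funct. Anal.} 243 (2007), 353--393.

\bibitem[Na]{Na} J.~Nash, Continuity of solutions of parabolic and elliptic equations,
\emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem[NS]{NS} A.~Naddaf and T.~Spencer, On homogenization and scaling limit of some gradient
perturbations of a massless free field, \emph{Comm. Math. Phys.} 183 (1997), 55--84.

\bibitem[Pi]{Pi} A.~Pizzo, One-particle (improper) states in Nelson's massless model,
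\emph{Ann. Henri Poincar\'e} 4 (2003), 439--486.

\bibitem[Sj]{Sj} J.~Sj\"ostrand, Potential wells in high dimensions I,
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 58 (1993), 1--41.

\end{thebibliography}
\end{document}
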